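# The boxicity of $K_t$-minor-free graphs is $t\log^{1+o(1)}t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum boxicity of a graph with no $K_t$ minor was known to lie between $\Omega(t\sqrt{\log t})$ and $O(t^2\log t)$. We improve both bounds, showing that it lies between $\Omega(t\log t)$ and $O(t\log t\log\log t)$. The same bounds hold for the dimension of posets whose comparability graph has no $K_t$ minor.

## 1. Introduction

The *boxicity* $\operatorname{box}(G)$ is the least $d$ such that $G$ is an intersection graph of axis-parallel boxes in $\mathbb R^d$. Equivalently, it is the least number of interval supergraphs of $G$ such that every non-edge of $G$ is absent from one of them.

Planar graphs have boxicity at most 3 [20]. How large can the boxicity of a $K_t$-minor-free graph be? Call the maximum $f(t)$. Results of Esperet and Joret [11] and van den Heuvel et al. [14] give $f(t)=O(t^4)$. The best previous bounds are
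$$\Omega(t\sqrt{\log t})\le f(t)\le O(t^2\log t).$$
The lower bound was noted by Esperet [10], using [1, 9]. The upper bound is due to Esperet and Wiechert [12], and is still recorded as the best known in December 2026 [16]. The analogous problem for maximum degree was recently solved in [13], following [19].

We determine $f(t)$ up to a factor $O(\log\log t)$.

**Theorem 1.** There is a constant $C$ such that, for all sufficiently large $t$,
$$\tfrac1{400}\,t\log t\le f(t)\le C\,t\log t\,\log\log t.$$
The same bounds hold for the maximum dimension of a poset whose comparability graph has no $K_t$ minor.

We do not know whether the factor $\log\log t$ can be removed.

A graph with Colin de Verdière invariant $\mu$ has no $K_{\mu+2}$ minor. Its boxicity is therefore $O(\mu\log\mu\log\log\mu)$, improving the bound $O(\mu^2\log\mu)$ that follows from [12].

The upper bound combines two new results.

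**Theorem 2.** Let $1\le k\le b$ be integers with $b\ge2$. If every $k$-connected minor of $G$ has at most $b$ vertices, then $\operatorname{box}(G)=O(b+k\log b)$.

**Theorem 3.** There is a constant $C$ such that, for all sufficiently large $t$, every graph with connectivity at least $Ct\log\log t$ and at least $8t\log t$ vertices has a $K_t$ minor.

Theorem 2 also contains the tight bound $O(\sqrt{g\log g})$ of Scott and Wood [19] for Euler genus $g$. Indeed, Euler's formula allows $k=\lceil\sqrt{g/\log g}\rceil$ and $b=O(g/k)$. For comparison with Theorem 3, Norin and Postle [18] bounded the order of a $K_t$-minor-free graph by $t(\log t)^{O(1)}$ assuming connectivity of order $t(\log t)^\beta$, where $\beta>1/4$.

**Method.** Lemma 4, used for the lower bound, draws on the work of Caoduro and Lichev on Kneser graphs [5]. Following Adiga, Chandran and Sivadasan [3], they bound the number of non-edges of one interval supergraph by a sum of sizes of common non-neighbourhoods. They view this sum as the area of a symmetric Young diagram, and cut the diagram at the largest balanced biclique of the complement.

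For our graphs the area alone gives a lower bound of only order $t$. We make the same cut, but record the vertices that index the long rows and columns (Lemma 4). This describes each interval supergraph by two short lists, and gains a factor $\log t$. The upper bound resembles that of [5] in that vertices carry sets of labels and we spend one interval graph per label. Here the labels have to be constructed.

**Notation.** Graphs are finite and simple, and logarithms are natural. We write $N[v]$ for the closed neighbourhood of $v$. For a vertex set $X$, let $\Gamma(X)$ be the set of vertices with a neighbour in $X$, and let $N(X)=\Gamma(X)\setminus X$. Two disjoint sets are *adjacent* if an edge joins them.

## 2. The lower bound

Fix $\ell$. A *list* is a sequence of at most $\ell$ distinct vertices. It *covers* a non-edge if one end, say $u$, is in the list and no vertex before $u$ in the list is adjacent to the other end.

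**Lemma 4.** Suppose that every two disjoint $\ell$-sets in $G$ are adjacent. If $\operatorname{box}(G)\le d$, then $2d$ lists cover all non-edges of $G$.

*Proof.* For each of the $d$ interval supergraphs, order the vertices once by increasing right endpoint and once by decreasing left endpoint. Take the first $\ell$ vertices of each order as a list.

Suppose the interval of $u$ lies to the left of that of $v$. Let $A$ be the initial segment of the first order ending at $u$, and $B$ the initial segment of the second ending at $v$. Every interval of $A$ lies to the left of every interval of $B$, so $A$ and $B$ are disjoint and non-adjacent. Hence $|A|<\ell$ or $|B|<\ell$, and the corresponding list covers $uv$. ∎

The next estimate is a graph analogue of a theorem of Erdős, Kierstead and Trotter on random posets [9].

**Lemma 5.** Let $p=1/\log n$. With probability $1-o(1)$, the random graph $G(n,p)$ has boxicity greater than $n/40$.

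*Proof.* Put $q=1-p$, $\ell=\lceil3\log^2n\rceil$ and $m=2\lfloor n/40\rfloor$. The hypothesis of Lemma 4 fails with probability at most $n^{2\ell}e^{-p\ell^2}=o(1)$. There are $\exp(O(n\log^3n))$ systems of $m$ lists. It therefore suffices to show that a fixed system covers all non-edges with probability at most $\exp(-n^{3/2-o(1)})$.

Call a vertex *popular* if it occurs in more than $\ell$ lists. There are at most $m$ such vertices. Delete them from all lists, obtaining *shortened lists*. At most $m$ vertices come first in a shortened list. For any other non-popular vertex $u$, put
$$\omega(u)=\sum -\log(1-q^{i}),$$
where the sum is over the shortened lists containing $u$, and $i\ge1$ is the number of predecessors of $u$ in that list. Since $q^{-j}-1\ge jp$,
$$\sum_{i\ge1}-\log(1-q^i)=\sum_{j\ge1}\frac1{j(q^{-j}-1)}\le\frac2p .$$
Thus $\sum_u\omega(u)\le2m\log n$. So at least $n-10m\ge n/2$ of these vertices have $\omega(u)\le\frac14\log n$. Call them *good*.

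For good $u$, let $P_u$ consist of $u$ and its predecessors in all shortened lists. Each $P_u$ has at most $\ell^2$ elements, and each vertex lies in at most $\ell^2$ of these sets. Greedily choose a set $Y$ of at least $n/(2\ell^4)$ good vertices whose sets $P_u$ are pairwise disjoint.

For distinct $u,v\in Y$, let $E_{uv}$ be the event that all of the following hold:

- $uv$ is a non-edge;
- in each shortened list containing $u$, some predecessor of $u$ is adjacent to $v$;
- in each shortened list containing $v$, some predecessor of $v$ is adjacent to $u$.

If $E_{uv}$ occurs, then $uv$ is an uncovered non-edge. The first condition is independent of the others, which are increasing events. Harris's inequality gives
$$\Pr(E_{uv})\ge q\,e^{-\omega(u)-\omega(v)}\ge q\,n^{-1/2}.$$
The event $E_{uv}$ depends only on pairs between $P_u$ and $P_v$, so these events are mutually independent. None occurs with probability at most $\exp\bigl(-qn^{-1/2}\binom{|Y|}2\bigr)\le\exp(-n^{3/2-o(1)})$. ∎

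*Proof of the lower bounds in Theorem 1.* Let $n=\lfloor\frac18t\log t\rfloor$, $G=G(n,1/\log n)$ and $s=\lceil n/\log^3n\rceil$. We use the first-moment argument of Bollobás, Catlin and Erdős [4].

Two disjoint sets of size at most $\frac12\log n$ are non-adjacent with probability at least $q^{(\log n)^2/4}\ge n^{-1/2}$. So $G$ contains $s$ disjoint, pairwise adjacent sets of size at most $\frac12\log n$ with probability at most
$$(s+1)^n\exp\Bigl(-\tbinom s2n^{-1/2}\Bigr)=o(1).$$
Fix a graph $G$ with no such family and with $\operatorname{box}(G)>n/40$.

Let $P$ be the poset on $V(G)\times\{0,1\}$ in which $(u,0)<(v,1)$ exactly when $u\in N[v]$. Then $\dim P\ge\operatorname{box}(G)$ [19]: in each linear extension of a realizer, give $v$ the interval from $(v,0)$ to $(v,1)$. Contracting the edges $(v,0)(v,1)$ shows that $G$ is a minor of the comparability graph of $P$. It remains to show that this comparability graph has no $K_t$ minor.

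If it had one, at least $t/2$ branch sets would have size at most $4n/t\le\frac12\log n$. Project these to $V(G)$. Each projection meets at most $\frac12\log n$ others, so at least $t/(2\log n)\ge s$ of them are pairwise disjoint. These are pairwise adjacent in $G$, a contradiction. ∎

## 3. Proof of Theorem 2

### 3.1 Sequences and labels

A sequence of distinct vertices *separates $u$ from $v$* if it contains $u$, and no vertex of $N[v]$ occurs at or before $u$.

Each sequence gives one interval supergraph of $G$ from which all separated pairs are absent. Indeed, extend it to an ordering $\pi$ of $V(G)$ by appending the other vertices, and give $v$ the interval $[\min\pi(N[v]),\pi(v)]$.

The next lemma adapts the colouring argument of Adiga, Chandran and Mathew [2].

**Lemma 6.** Let $\Omega$ be a finite linearly ordered set. Suppose each $x\in\Omega$ has a family $\mathcal T_x$ of at most $M$ sets, each consisting of at most $a$ elements smaller than $x$, where $a\geq 1$. Then there are $2a\lceil\log_2(M+1)\rceil$ subsets of $\Omega$ such that, for every $x$ and every $T\in\mathcal T_x$, one of them contains $x$ and is disjoint from $T$.

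*Proof.* In each round, colour $\Omega$ in increasing order with $2a$ colours. A set $T\in\mathcal T_x$ is *served* if the colour of $x$ does not occur on $T$. Each $T$ misses at least half of the colours, so we can choose the colour of $x$ to serve at least half of its unserved sets. After $\lceil\log_2(M+1)\rceil$ rounds every set has been served. Take all the colour classes. ∎

### 3.2 Reduction to a sparse set of non-edges

**Lemma 7.** Let $G$ be $K_t$-minor-free, where $t\ge3$. There is a graph $G'\supseteq G$ on the same vertex set with the following properties.

(a) There are $2t-1$ interval supergraphs of $G$ such that every non-edge of $G'$ is absent from one of them.

(b) Every set $U$ spans at most $3t^2|U|$ edges of $G'$.

(c) If every vertex outside $U$ has at most $\Delta$ $G'$-neighbours in $U$, then at most $(3t^2\Delta+25t^3)|U|$ pairs in $U$ have a common $G'$-neighbour outside $U$.

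*Proof.* We use the partition method of [14]. We construct connected parts $H_1,H_2,\dots$ so that the parts adjacent to any one component of the remaining graph are pairwise adjacent.

Given $H_1,\dots,H_{i-1}$, let $D_i$ be a component of the remaining graph. At most $t-2$ parts are adjacent to $D_i$, since otherwise there is a $K_t$ minor. For each such part, choose a vertex of $D_i$ with a neighbour in it. Choose $r_i\in D_i$. Let $H_i$ consist of $r_i$ and one shortest path in $D_i$ from $r_i$ to each chosen vertex. This preserves the invariant. Continue until the parts cover $V(G)$.

Let $d_i$ denote distance from $r_i$ in $D_i$. Each value of $d_i$ occurs at most $t$ times on $H_i$. For $j<i$, either $D_i\subseteq D_j$ or $D_i\cap D_j=\emptyset$.

For $v\in H_i$, let $J(v)=\{j\le i:N[v]\cap H_j\ne\emptyset\}$. If $j\in J(v)$, then $v\in D_j$. Hence, if $h<j$ both lie in $J(v)$, then $H_h$ is adjacent to $D_j$ and $D_j\subseteq D_h$. In particular $|J(v)|\le t-1$. Put
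$$R(v)=\bigcup_{j\in J(v)}\{u\in H_j:|d_j(u)-d_j(v)|\le1\}.$$
Form $G'$ by joining each $v$ to $R(v)\setminus\{v\}$. Then $G\subseteq G'$, and $|R(v)|\le3t^2$ gives (b).

For (a), represent the sets $D_i$ by intervals, so that nested sets get nested intervals and disjoint sets get disjoint intervals. Give each vertex of $H_i$ the interval of $D_i$. This defines an interval supergraph of $G$.

Next, colour the parts with $t-1$ colours so that $H_j$ differs in colour from the earlier parts adjacent to $D_j$. For each colour, form two sequences that list the parts of that colour by increasing index. Within each $H_j$, one sequence is ordered by increasing $d_j$ and the other by decreasing $d_j$.

Let $uv$ be a non-edge of $G'$, with $u\in H_j$, $v\in H_i$ and $j\le i$. If $v\notin D_j$, it is absent from the first interval graph. If $v\in D_j$, then $N[v]$ meets no earlier part of the same colour as $H_j$. The vertices of $N[v]\cap H_j$ have $d_j$-value within 1 of $d_j(v)$. If there are any, then $|d_j(u)-d_j(v)|\ge2$, because $u\notin R(v)$. So one of the two sequences separates $u$ from $v$.

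For (c), let $x,y\in U$ have a common $G'$-neighbour $v\notin U$. At most $3t^2\Delta|U|$ pairs arise with $v\in R(x)\cup R(y)$. Otherwise $x,y\in R(v)$, say with $x\in H_j$, $y\in H_h$ and $h\le j$. Pick $x'\in N[v]\cap H_j$. Given $x$, there are:

- at most $5t$ choices for $x'$, since $|d_j(x')-d_j(x)|\le2$;
- at most $t$ choices for $h$, since $h=j$ or $H_h$ is adjacent to $D_j$;
- then at most $5t$ choices for $y$, since $x',v\in D_h$ and so $|d_h(y)-d_h(x')|\le2$.

This gives at most $25t^3|U|$ further pairs. ∎

### 3.3 Small sets with small boundary

The next lemma is a variant of an argument of Norin and Postle [18]. We need the set it produces to avoid a prescribed set $Z$.

**Lemma 8.** Let $b\ge6k$, and suppose every $k$-connected minor of a nonempty graph $F$ has at most $b$ vertices. Let $Z\subseteq V(F)$ with $|Z|\le|V(F)|/(b+1)$. Then there is a nonempty $X\subseteq V(F)\setminus Z$ with $|X|\le b$ and $|N(X)|\le5k+1$.

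*Proof.* Choose a minimal nonempty $X\subseteq V(F)\setminus Z$ satisfying
$$|N(X)|\le5k+|X|/b.\tag{1}$$
Such a set exists because $V(F)\setminus Z$ satisfies (1). It suffices to show $|X|\le b$. Suppose not. Then (1) gives $|N(X)|\le2|X|$.

Let $Y\subseteq N(X)$ be nonempty, and let $W=\Gamma(Y)\cap X$, which is also nonempty. If $|Y|>2|W|$, then $W\ne X$ and
$$|N(X\setminus W)|\le|N(X)|-|Y|+|W|\le|N(X)|-|W|.$$
Then $X\setminus W$ satisfies (1), contrary to minimality. So $|Y|\le2|W|$.

By Hall's theorem, there is a map $\varphi:N(X)\to X$ that sends each vertex to a neighbour and has fibres of size at most 2. Contracting each edge $y\varphi(y)$ in $F[X\cup N(X)]$ gives a minor on vertex set $X$. It has more than $b$ vertices, so it is not $k$-connected.

Thus $X$ has a partition $X_0,X_1,X_2$ with $|X_0|<k$, where $X_1$ and $X_2$ are nonempty and non-adjacent in this minor. For $i=1,2$ we have $N(X_i)\subseteq X_0\cup\varphi^{-1}(X_0\cup X_i)$ in $F$. Therefore
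$$|N(X_1)|+|N(X_2)|\le|N(X)|+4|X_0|\le10k+(|X_1|+|X_2|)/b.$$
So $X_1$ or $X_2$ satisfies (1), a contradiction. ∎

### 3.4 The representation

*Proof of Theorem 2.* Increasing $b$ by a constant factor, we may assume $b\ge6k$. Put $a=5k+1$, $t=b+1$ and $\Delta=12t^3$. The hypothesis implies that $G$ has no $K_t$ minor. Take $G'$ from Lemma 7. By part (a), it remains to handle the non-edges of $G$ that are edges of $G'$.

For $U\subseteq V(G)$, obtain $F(U)$ from $G[U]$ by joining every pair with at least $a^2$ common $G$-neighbours outside $U$. Observe that
$$F(U)[U']\subseteq F(U')\qquad\text{whenever }U'\subseteq U.\tag{2}$$
For $x\in U$, let $W_U(x)$ be the set of vertices in $U\setminus\{x\}$ that share a $G'$-neighbour outside $U$ with $x$.

**Ordering the vertices.** Starting with $U=V(G)$, we remove *blocks* from $U$ while maintaining the following invariant:

> Every vertex outside $U$ has at most $a$ $G$-neighbours and at most $\Delta$ $G'$-neighbours in $U$.

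Under this invariant, $F(U)$ is a minor of $G$. Indeed, each added pair has at least $a^2$ common neighbours outside $U$, and each outside vertex is a common neighbour of at most $a^2$ pairs. Hall's theorem assigns distinct common neighbours to the added pairs. Contract each of them into one end of its pair.

Let $Z$ consist of those $x\in U$ that have more than $\Delta$ $G'$-neighbours in $U$, or that have $|W_U(x)|>250t^6$. By Lemma 7(b) and (c), each condition holds for at most $|U|/(2t)$ vertices. Lemma 8 gives a nonempty $X\subseteq U\setminus Z$ with $|X|\le b$ and $|N_{F(U)}(X)|\le a$. Removing $X$ preserves the invariant. Repeat until $U$ is empty.

Number the blocks $X_1,X_2,\dots$ in *reverse* order of removal. Order $V(G)$ block by block in this numbering, arbitrarily within blocks. Put
$$U_i=X_1\cup\dots\cup X_i,\qquad S_i=N_{F(U_i)}(X_i),\qquad W_i=\bigcup_{x\in X_i}W_{U_i}(x).$$
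Then $S_i\subseteq U_{i-1}$, $|S_i|\le a$ and $|W_i|\le250t^7$.

**Separating the pairs.** Let $uv\in E(G')\setminus E(G)$, with $u\in X_i$, $v\in X_j$ and $i\le j$. Put $T=N_G[v]\cap U_i$, so that $u\notin T$. If a set contains $u$ and no element of $T$ earlier than $u$, then listing it in our order separates $u$ from $v$. We construct three families of sets, one for each of the following cases.

*Case 1: $T\subseteq X_i\cup S_i$.* Colour the vertices block by block with $a+b$ colours, so that for every $h$, each vertex of $X_h$ differs in colour from all other vertices of $X_h\cup S_h$. The colour class of $u$ avoids $T$. Thus $a+b$ sets handle all pairs in this case.

Case 1 includes every pair with $i=j$. In the remaining cases $v\notin U_i$, so $1\le|T|\le a$ and $T\subseteq W_i$.

*Case 2: Case 1 fails and $T$ is not a clique of $F(U_i)$.* Then $v$ is a common $G$-neighbour, outside $U_i$, of two vertices of $W_i$ that are non-adjacent in $F(U_i)$. For each $u$ there are therefore at most $a^2|W_i|^2$ possibilities for $v$. Apply Lemma 6 to $V(G)$, with $\mathcal T_u$ consisting of the corresponding sets $\{w\in T:w<u\}$. This gives $O(a\log b)$ sets that handle all pairs in this case.

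*Case 3: Case 1 fails and $T$ is a clique of $F(U_i)$.* Let $X_h$ be the last block meeting $T$. By (2), $T$ is a clique of $F(U_h)$, so $T\subseteq X_h\cup S_h$. Since Case 1 fails, $h<i$.

Let $\mathcal B_h$ be the set of blocks meeting $X_h\cup S_h$. It has at most $a+1$ members, all earlier than $X_i$. For each $i$ there are at most $|W_i|$ possibilities for $h$, since $X_h$ meets $W_i$. Apply Lemma 6 to the ordered set of blocks, with $\mathcal T_{X_i}$ consisting of these sets $\mathcal B_h$. This gives $O(a\log b)$ unions of blocks. For every pair in this case, one of them contains $X_i$ and avoids $T$.

In total we have used $(2t-1)+(a+b)+O(a\log b)=O(b+k\log b)$ interval supergraphs. ∎

## 4. Proof of Theorem 3

We use three published results.

**(A)** (Delcourt and Postle [8, Theorem 2.3]; sharpened by Lin [17].) There is an integer $C_0$ such that, for integers $h\ge t\ge3$, every $K_t$-minor-free graph $G$ with $|E(G)|\ge C_0h|V(G)|>0$ has an $h$-connected subgraph with at most $C_0^2t\log^3t$ vertices.

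**(B)** (Norin and Postle [18].) There is a constant $C_1$ such that, for $t\ge3$, every $K_t$-minor-free bipartite graph with parts $A$ and $U$ has at most $C_1t\sqrt{|A||U|\log t}+(t-2)(|A|+|U|)$ edges.

**(C)** (Hind and Oellermann [15]; see also [7].) Let a graph have an independent set of *terminals*. Suppose that deleting fewer than $\kappa$ non-terminals always leaves all terminals in one component. Then every edge between two non-terminals can be either deleted or contracted while preserving this property.

Throughout this section $t$ is sufficiently large, and
$$\lambda=\log t,\qquad\kappa=4\lceil5000\,t\log\lambda\rceil,\qquad\sigma=\lceil\lambda^{12}\rceil.$$
A graph is *small* if it has at most $t\lambda^{10}$ vertices.

### 4.1 Connectors

We use short connecting paths, as in the work of Censor-Hillel, Ghaffari and Kuhn on connected dominating sets [6].

A *split* is a pair $(S_1,S_2)$ of disjoint nonempty vertex sets such that $|S_1\cup S_2|\le\sigma$ and at most $\kappa/2$ vertices lie outside $\Gamma(S_1\cup S_2)$. A small graph has $\exp(O(\lambda^{13}))$ splits. A *connector* of a split is a path with one or two vertices that starts in $\Gamma(S_1)$ and ends in $\Gamma(S_2)$.

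**Lemma 9.** In an $h$-connected graph with $h\ge\kappa$, every split has at least $h/2$ disjoint connectors.

*Proof.* Both $\Gamma(S_1)$ and $\Gamma(S_2)$ have at least $h$ vertices. Menger's theorem gives $h$ disjoint paths between them, possibly trivial, with interiors outside both sets. At most $\kappa/2$ of these paths have an interior vertex. ∎

The next lemma is a special case of the vertex-sampling phenomenon studied in [6].

**Lemma 10.** Let $Q$ be small and $10\kappa$-connected. Put each vertex in $B$ independently with probability $1/2$. With probability $1-e^{-\Omega(t)}$, every vertex of $Q$ has at least $3\kappa$ neighbours in $B$, and $Q[B]$ is $\kappa$-connected.

*Proof.* Each split has $5\kappa$ disjoint connectors, each contained in $B$ with probability at least $1/4$. By Chernoff's bound and a union bound, with probability $1-e^{-\Omega(t)}$ the degree condition holds and every split has $\kappa$ disjoint connectors inside $B$. Assume this.

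Suppose $|Z|<\kappa$ and $B\setminus Z$ is partitioned into nonempty non-adjacent sets $B_1,B_2$. Every vertex of $Q$ has at least $2\kappa$ neighbours in $B\setminus Z$. Form $S$ by drawing $\sigma$ vertices independently and uniformly from $B\setminus Z$. The expected number of vertices outside $\Gamma(S)$ is at most $t\lambda^{10}e^{-2\lambda^2}<1$, so some choice has $\Gamma(S)=V(Q)$.

This $S$ meets both $B_1$ and $B_2$, since the vertices of each have neighbours in $S$. The split $(S\cap B_1,S\cap B_2)$ has a connector in $B\setminus Z$. This joins $B_1$ to $B_2$ within $B\setminus Z$, a contradiction. ∎

### 4.2 Small graphs

**Lemma 11.** Every small $\kappa$-connected graph $G$ with $n\ge8t\lambda$ vertices has a $K_t$ minor.

*Proof.* We first find $t$ disjoint connected sets $T_i$, each with at most $\kappa/2$ vertices outside $\Gamma(T_i)$.

For each split, fix $\kappa/2$ disjoint connectors and call their union a *test set*. For each vertex, fix $\kappa$ of its neighbours as another test set. There are $\exp(O(\lambda^{13}))$ test sets, each of size at most $\kappa$.

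We run a random process in rounds, maintaining an initially empty set $U$ of *used* vertices. The process *aborts* as soon as some test set contains more than $\kappa/4$ used vertices. It makes $2t$ successive attempts to build a set $T$. Each attempt has one seed round and $L=\lceil50\log\lambda\rceil$ merge rounds.

*Seed round.* Put each unused vertex in $S$ independently with probability $16\log\lambda/\kappa$. Every vertex has at least $3\kappa/4$ unused neighbours, so
$$\mathbb E|S|\le\lambda^{10},\qquad\mathbb E|V(G)\setminus\Gamma(S)|\le n\lambda^{-12}=o(\kappa).$$
By Markov's inequality, with probability $1-o(1)$ we have $|S|\le\sigma$ and $|V(G)\setminus\Gamma(S)|\le\kappa/2$. In that case set $T=S$ and add $S$ to $U$. Otherwise the attempt fails and uses no vertices.

*Merge round.* Every component of $G[T]$ will always meet $S$. Let $c$ be the number of components. If $c=1$, do nothing.

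Otherwise, for each component $K$ consider the split $(S\cap K,S\setminus K)$. At least $\kappa/4$ of its fixed connectors are wholly unused. Call these the *candidates* of $K$. If the first vertex of a candidate already lies in $\Gamma(S\setminus K)$, shorten the candidate to that vertex.

Now the first vertex of a two-vertex candidate of $K$ has all its $S$-neighbours in $K$. Hence each vertex is the first vertex of at most one two-vertex candidate, over all components together.

Mark each vertex independently with probability $4/\kappa$. Each component that has a candidate with marked last vertex selects one such candidate. Add the selected candidates to $T$ and to $U$. This adds at most $2\sigma$ vertices. By the previous paragraph, any given vertex is added with probability at most $8/\kappa$.

Each component selects a candidate with probability at least $1-e^{-1}>1/2$, and then merges with another component. The number of components falls by at least half the number that select. So the new number $c'$ satisfies
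$$\mathbb E(c'-1)\le\tfrac34c-1\le\tfrac34(c-1).$$

*Most attempts succeed.* An attempt succeeds if it ends with a connected set $T$. The probability that it ends without success, and without the process aborting, is at most $o(1)+\sigma(3/4)^L=o(1)$. By Markov's inequality, with probability $1-o(1)$ either the process aborts or at least $t$ attempts succeed.

*The process rarely aborts.* Given any history, a vertex becomes used with probability at most $16\log\lambda/\kappa$ in a seed round, and at most $8/\kappa$ in a merge round. Over all rounds these bounds sum to
$$2t(16\log\lambda+8L)/\kappa\le1/20.\tag{3}$$
Fix a test set $Y$. Each round increases $|U\cap Y|$ by at most $2\sigma$. Applying $e^x\le1+2x$ for $0\le x\le1$ conditionally in each round, we find that the final set $U$ satisfies
$$\mathbb E\exp\Bigl(\frac{|U\cap Y|}{2\sigma}\Bigr)\le\exp\Bigl(\frac{\kappa}{20\sigma}\Bigr).$$
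Hence $\Pr(|U\cap Y|>\kappa/4)\le\exp(-\kappa/(20\sigma))$. A union bound over the test sets shows that the process aborts with probability $o(1)$.

By (3), we also have $|U|\le n/2$ with probability at least $9/10$. So some outcome gives the required sets $T_1,\dots,T_t$ and leaves at least $n/2$ vertices unused.

*Completing the minor.* Each unused vertex independently picks a uniform index $i\in\{1,\dots,t\}$, and joins $T_i$ if it has a neighbour in the original $T_i$. The enlarged sets are disjoint and connected.

For $i\ne j$, at least $n/2-\kappa\ge n/4$ unused vertices have neighbours in both $T_i$ and $T_j$. If one of them picks $i$, the two enlarged sets are adjacent. This fails with probability at most $e^{-n/(4t)}\le t^{-2}$. So with positive probability all pairs are adjacent, giving a $K_t$ minor. ∎

### 4.3 Large graphs

*Proof of Theorem 3.* Let $k=20C_0\kappa+2t=O(t\log\log t)$. Suppose $G$ is $k$-connected, has at least $8t\lambda$ vertices and has no $K_t$ minor. By Lemma 11, $G$ has more than $t\lambda^{10}$ vertices. We construct a minor of $G$ that contradicts Lemma 11.

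Let $U$ be any set of at most $t\lambda^5$ vertices, and put $A=V(G)\setminus U$. By (B), at most $2t|A|$ edges join $A$ to $U$. So $G[A]$ has at least $(k-2t)|A|/2=10C_0\kappa|A|$ edges. Applying (A) repeatedly, we obtain $r=\lceil\lambda\rceil$ disjoint $10\kappa$-connected subgraphs $Q_1,\dots,Q_r$, with at most $rC_0^2t\lambda^3\le t\lambda^5$ vertices in total.

For each nonempty proper subset $I$ of $\{1,\dots,r\}$, fix $10\kappa$ disjoint paths in $G$ from $\bigcup_{i\in I}Q_i$ to $\bigcup_{i\notin I}Q_i$, with interiors outside all the $Q_i$. Choose $B_i\subseteq V(Q_i)$ independently as in Lemma 10, and let $B=\bigcup_i B_i$. Each fixed path avoids $B$ with probability $1/4$, and there are at most $2^r\le2t$ sets $I$. By Chernoff's bound and Lemma 10, we can choose the $B_i$ so that:

1. each $Q_i[B_i]$ is $\kappa$-connected;
2. every vertex of $Q_i$ has at least $3\kappa$ neighbours in $B_i$;
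3. for every $I$, at least $\kappa$ of its fixed paths avoid $B$.

Add terminals $z_1,\dots,z_r$ to $G-B$, joining $z_i$ to all of $V(Q_i)\setminus B_i$. By property 3, deleting fewer than $\kappa$ non-terminals leaves all terminals in one component. Apply (C) until no edge joins two non-terminals. The non-terminals now represent disjoint connected subsets of $G-B$.

For each $i>1$, Menger's theorem gives $\kappa$ paths from $z_1$ to $z_i$, no two sharing a non-terminal. Each path contains fewer than $r$ non-terminals. Keep only the at most $\kappa r^2$ non-terminals on these paths. Deleting fewer than $\kappa$ of them still leaves all terminals in one component.

Let $G^*$ be the minor of $G$ formed by $B$ and the contracted sets that we kept. Every kept non-terminal is adjacent to some terminal. If it is adjacent to $z_i$, then its set contains a vertex of $Q_i$, so by property 2 it has at least $3\kappa$ neighbours in $B_i$.

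Delete fewer than $\kappa$ vertices from $G^*$. By property 1, each $B_i$ stays nonempty and connected. It also stays adjacent to every surviving non-terminal that was adjacent to $z_i$. So what remains of $B_i$ can play the role of $z_i$, and the remaining graph is connected. Thus $G^*$ is $\kappa$-connected. Finally,
$$8t\lambda\le r\kappa\le|V(G^*)|\le t\lambda^5+\kappa r^2\le t\lambda^{10}.$$
Lemma 11 gives a $K_t$ minor in $G^*$, a contradiction. ∎

## 5. The upper bounds in Theorem 1

Let $G$ be $K_t$-minor-free, with $t$ large. Every minor of $G$ is also $K_t$-minor-free. By Theorem 3, the hypothesis of Theorem 2 holds with $k=O(t\log\log t)$ and $b=\lceil8t\log t\rceil$. Hence
$$\operatorname{box}(G)=O(b+k\log b)=O(t\log t\log\log t).$$
The dimension of a poset is at most twice the boxicity of its comparability graph, unless the poset is a chain [1]. This gives the bound for posets. ∎
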